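\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\js}{\langle s\rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Quadratic Klein--Gordon equations in physical space]{A physical space proof of sharp decay for $1$d quadratic Klein--Gordon equations with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

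\begin{abstract}
We give a short, self-contained proof of the theorem of Germain, Pusateri and Zhang on global existence and sharp decay for one-dimensional quadratic Klein--Gordon equations with a potential. The hypotheses and conclusions are unchanged. The potential is handled by a Lorentz boost built from its zero energy solutions, and the sharp decay rate is deduced from the local conservation of energy. The proof does not use the distorted Fourier transform, wave operators, dispersive estimates, or an asymptotic equation for the profile.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Assumptions and main theorem}
This article is about small real-valued solutions of
\begin{equation}\label{KG}
(\partial_t^2-\partial_x^2+V+1)u=a(x)u^2+b(x)u^3,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
on the line. The coefficients are real and smooth, and $V$, $a'$, $b'$ belong to the Schwartz class $\cS$. In particular $a$ and $b$ may have nonzero, distinct limits at $\pm\infty$. Set
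\[
H=-\partial_x^2+V,\qquad B=\sqrt{H+1}.
\]
A \emph{zero energy resonance} is a bounded solution $\phi\not\equiv0$ of $H\phi=0$. The potential is \emph{exceptional} if there is one, and \emph{generic} otherwise.

\begin{assumption}\label{A}
The operator $H$ has no eigenvalues, and we are in one of the following cases.
\begin{itemize}
\item[(i)] $V$ is generic. No parity is required.
\item[(ii)] $V$ and $b$ are even, there is an even zero energy resonance, and $a,u_0,u_1$ are odd.
\item[(iii)] $V$ and $b$ are even, there is an odd zero energy resonance, and $a,u_0,u_1$ are even.
\end{itemize}
\end{assumption}

We prove the following result, which is \cite[Theorem 1.1]{GPZ}.

\begin{thm}[Germain--Pusateri--Zhang]\label{main}
There are $\e_0,C>0$, depending only on $V,a,b$, with the following property. If Assumption \ref{A} holds and
\[
\e:=\|(Bu_0,u_1)\|_{H^4}+\|\jx(Bu_0,u_1)\|_{H^1}<\e_0,
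\]
then \eqref{KG} has a unique solution with $(u,\partial_tu)\in C(\R;H^5\times H^4)$, and for all $t\in\R$
\begin{align}
\|(Bu(t),\partial_tu(t))\|_{L^\infty}&\le C\e\jt^{-1/2},\label{main1}\\
\|u(t)\|_{H^5}+\|\partial_tu(t)\|_{H^4}&\le C\e\jt^{p_0},\qquad p_0=C\e^2.\label{main2}
\end{align}
\end{thm}

After their theorem, the authors of \cite{GPZ} also record the modified scattering formula of \cite{GP} for the distorted Fourier profile. That formula is not part of the theorem, and we neither use it nor reprove it.

\subsection{Relation to \cite{GP,GPZ}}
Germain and Pusateri \cite{GP} proved decay under a weaker hypothesis at zero frequency. Their argument was shortened under Assumption \ref{A} in \cite{GPZ}, which contains the simplest earlier proof that we know. That proof takes the distorted Fourier transform of the equation, splits the quadratic spectral distribution into singular and regular parts, and removes the singular part by a normal form. It then propagates three norms of the profile. It relies on \cite{GP} for the dispersive estimate, the multilinear bounds, and the asymptotic analysis of the cubic terms that controls the profile in $L^\infty$.

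Three observations allow us to do without these steps.

\smallskip
\emph{A boost adapted to the potential.} The Lorentz boost $Z=t\partial_x+x\partial_t$ has the growing commutator $tV'$ with the equation. However, if $\phi>0$ solves $H\phi=0$ and $W=\phi'/\phi$, then $t(\partial_x-W)u+x\partial_tu$ solves a Klein--Gordon equation with another potential, and the only linear error is $-2(xW)'\partial_tu$. This error is localized and carries no factor of $t$.

\smallskip
\emph{Sharp decay from the conservation of energy.} Let $e$ be the energy density, let $p=u_tu_x$, and put $Q=te+xp$. Inside the light cone $Q$ controls $tu^2$. The identity $\partial_xQ=Ze+p$ makes $Q$ H\"older continuous in $x/t$, with a slowly growing norm. The averaged flux of energy across rays is integrable in time, so $Q$ converges weakly, as a function of $x/t$, at a polynomial rate. Interpolation shows that $Q$ is bounded. The phase of the solution never enters.

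\smallskip
\emph{Integrable local decay.} The adapted boost gives local decay at a rate close to $t^{-1}$. A cutoff and an ODE estimate improve this, on average, to an integrable rate. This one bound controls all the terms created by $V$, $a'$ and $b'$. Hence the only normal form we need is the explicit one for the flat equation, and it is needed only in the energy estimates.

\smallskip
Besides textbook facts on ODEs, self-adjoint operators and local existence, we use the three classical facts (F1)--(F3) stated below.

\subsection{Background}
The use of boosts for Klein--Gordon equations is due to Klainerman \cite{Kl}, and the normal form to Shatah \cite{Sh}. Writing the normal form with integral kernels and combining it with vector fields goes back at least to Ozawa, Tsutaya and Tsutsumi \cite{OTT}. For constant coefficients in one dimension, sharp decay was proved by Delort \cite{De}; see also Lindblad--Soffer \cite{LSo} and Hayashi--Naumkin \cite{HN}. These works, like the wave packet method of Ifrim and Tataru \cite{IT}, combine slowly growing energies with an asymptotic ODE. We keep the first half of this scheme. Our treatment of the second is related to the use in \cite{LSo} of the energy of that ODE.

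Lindblad, L\"uhrmann and Soffer \cite{LLS1} introduced local decay as a way to absorb the factor $t$ that appears when $Z$ hits a variable coefficient, and we follow them in this. An unsuppressed zero energy resonance can slow the decay by a logarithm \cite{LLS2,LLSS}, so a hypothesis like Assumption \ref{A} is needed.

The factorization of $H$ that we use is the classical one of Darboux. It was applied to kinks by Kowalczyk, Martel, Mu\~noz and Van Den Bosch \cite{KMMV} in virial estimates, and by L\"uhrmann and Schlag \cite{LSc} to remove the sine-Gordon potential. Here it does not remove the potential and serves only to correct the boost. Nonlocal vector fields adapted to a potential appear in \cite{CGV,DK}. Closest in spirit is the work of Stewart \cite{St} on the cubic Schr\"odinger equation, where the distorted Fourier transform is used only in linear estimates and the nonlinear analysis is flat. The idea of improving interior decay by combining vector field bounds with a local energy estimate is familiar from wave equations; see \cite{MTT}. For the wider subject we refer to the survey \cite{Ge}, and to \cite{CDKP} for recent work with an internal mode.

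\subsection*{Notation}
For a function $f(t,x)$ we write $\mathbf f=(f,f_t,f_x)$. We set
\[
P=\partial_t^2-\partial_x^2+1,\qquad Z=t\partial_x+x\partial_t,\qquad \cN=au^2+bu^3 .
\]
The $L^p_x(\R)$ norm is $\|\cdot\|_p$, and $[\,\cdot\,]_{1/4}$ is the H\"older seminorm of order $1/4$. The cutoff $\chi$ is smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The smooth functions $\chi_\pm$ satisfy $\chi_++\chi_-=1$ and $\chi_\pm=1$ for $\pm x\ge1$. Implicit constants depend only on $V,a,b$.

The following facts can be found in \cite[Chapters 4 and 13]{Ta} and \cite[Chapter V]{Ste}.
\begin{itemize}
\item[(F1)] On a half-line, $\|f\|_{H^k}\lesssim\|f\|_{L^2}^{1-k/5}\|f\|_{H^5}^{k/5}$ for $0\le k\le5$.
\item[(F2)] On $\R$ or on an interval of length one, $\|fg\|_{H^4}\lesssim\|f\|_{L^\infty}\|g\|_{H^4}+\|f\|_{H^4}\|g\|_{L^\infty}$.
\item[(F3)] The convolution kernel of $(1-\Delta)^{-1}$ on $\R^2$ and its gradient are locally integrable and decay exponentially.
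\end{itemize}

\subsection{Organization of the article}
Section \ref{secH} contains what we need about $H$. In Section \ref{secboot} we introduce the boosts and the normal form, and reduce Theorem \ref{main} to a bootstrap statement, Proposition \ref{boot}. That proposition is proved in three steps: pointwise decay in Section \ref{secdecay}, integrable local decay in Section \ref{secloc}, and energy estimates in Section \ref{secen}.

\section{Spectral theory at zero energy}\label{secH}

The essential spectrum of $H$ is $[0,\infty)$ and there are no eigenvalues, so $H\ge0$. As $V\in\cS$, it follows that $\|B^kf\|_2\approx\|f\|_{H^k}$ for every integer $k\geq0$.

\subsection{Positive solutions and factorization}
Let $\phi_\pm$ be the solutions of $H\phi=0$ that tend to $1$ at $\pm\infty$. They are given by the Volterra equations
\[
\phi_\pm(x)=1+\int_x^{\pm\infty}(y-x)V(y)\phi_\pm(y)\,dy,
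\]
so $\phi_\pm-1$ and its derivatives decay rapidly at $\pm\infty$. Near $\pm\infty$ a second solution is $\phi_\pm\int^x\phi_\pm^{-2}$, which grows linearly. This has two consequences. First, at each end of the line every nontrivial solution is a nonzero affine function plus an error that decays rapidly with its derivatives. Second, a bounded solution is a multiple of both $\phi_+$ and $\phi_-$. Thus $V$ is generic exactly when $\phi_+$ and $\phi_-$ are independent.

\begin{lem}\label{pos}
We have $\phi_\pm\gtrsim1$ on $\R$.
\end{lem}

\begin{proof}
By the behavior at infinity, it suffices to exclude zeros. Let $\mathfrak h(f,g)=\int f'g'+Vfg$, which is a nonnegative form on $H^1$. Suppose that $\phi_+(x_0)=0$, and put $y_R=\mathbf 1_{x>x_0}\,\chi(x/R)\phi_+$. Let $h$ be a test function with $h(x_0)=1$. For large $R$, integration by parts gives
\[
\mathfrak h(y_R,y_R)=R^{-2}\int_{x_0}^\infty\chi'(x/R)^2\phi_+^2\,dx=O(R^{-1}),\qquad \mathfrak h(y_R,h)=-\phi_+'(x_0).
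\]
The Cauchy--Schwarz inequality for $\mathfrak h$ forces $\phi_+'(x_0)=0$. Then $\phi_+\equiv0$, a contradiction. The proof for $\phi_-$ is the same.
\end{proof}

In particular a resonance cannot be odd, so \emph{case {\rm(iii)} of Assumption \ref{A} never occurs}. We treat the other two cases together. In case (i) every function of $x$ is called \emph{admissible}; in case (ii) only the odd ones are.

Define
\[
W_\pm=\phi_\pm'/\phi_\pm,\qquad A_\pm=\partial_x-W_\pm,\qquad U_\pm=V-2W_\pm',\qquad W_0=\chi_+W_++\chi_-W_- .
\]
Since $V=W_\pm'+W_\pm^2$,
\begin{equation}\label{darboux}
H=A_\pm^*A_\pm,\qquad H_\pm:=A_\pm A_\pm^*=-\partial_x^2+U_\pm\ge0,\qquad H_\pm A_\pm=A_\pm H .
\end{equation}
The function $W_\pm$ decays rapidly, with its derivatives, at $\pm\infty$. At the other end it equals $c_2/(c_1+c_2x)$ up to such an error, for some $(c_1,c_2)\ne(0,0)$. Therefore
\begin{equation}\label{W}
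|W_\pm|\lesssim\jx^{-1},\qquad |W_\pm'|+|U_\pm|+|(xW_\pm)'|\lesssim\jx^{-2},\qquad W_0\in\cS .
\end{equation}

The next lemma is the only place where cases (i) and (ii) differ. We abbreviate
\[
|Ay|=\mathbf 1_{x\ge-1}|A_+y|+\mathbf 1_{x\le1}|A_-y| .
\]

\begin{lem}\label{recover}
If $y\in H^1_{\rm loc}$ is admissible and $R\ge1$, then
\[
\sup_{|x|\le R}|y(x)|\lesssim\int_{-R}^R|Ay|\,dx .
\]
\end{lem}

\begin{proof}
We have $(y/\phi_\pm)'=A_\pm y/\phi_\pm$, and $\phi_\pm\approx1$ for $\pm x\ge-1$. Hence $|y(x)|\lesssim|y(x_0)|+\int_{-R}^R|Ay|$ whenever $|x|\le R$ and $|x_0|\le1$. If $y$ is odd, take $x_0=0$. If $V$ is generic, then $W_--W_+$ never vanishes, being a nonzero Wronskian divided by $\phi_+\phi_-$. Since $(W_--W_+)y=A_+y-A_-y$, we get $|y|\lesssim|Ay|$ on $[-1,1]$, and we average over $x_0$.
\end{proof}

\subsection{Resolvent bounds}

\begin{lem}\label{maxp}
For $\lambda>0$, $g\in H^1$ and $p\in\{1,\infty\}$, we have $\lambda\|(H+\lambda)^{-1}g\|_p\lesssim\|g\|_p$.
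\end{lem}

\begin{proof}
We may take $g$ real. The function $y=(H+\lambda)^{-1}g\in H^3$ is $C^2$ and vanishes at infinity. Let $\phi=\min(\phi_+,\phi_-)$, so that $\phi\approx1$. Suppose that $y/\phi$ has a positive maximum $\kappa$ at $x_0$, and choose the sign for which $\phi_\pm(x_0)=\phi(x_0)$. Then $y-\kappa\phi_\pm\le0$, with equality at $x_0$. Hence $Hy(x_0)=H(y-\kappa\phi_\pm)(x_0)\ge0$, which means $\lambda y(x_0)\le g(x_0)$. Applying this to $\pm y$ gives the case $p=\infty$. The case $p=1$ follows by duality against test functions.
\end{proof}

\begin{prop}\label{res}
Let $y\in H^3$ be admissible, complex-valued and compactly supported. Then, uniformly in $E\in\R$ and $x\in\R$,
\[
(1+|E|^{1/2})|y(x)|+|y'(x)|\lesssim\jx\,\|(H-E)y\|_1 .
\]
\end{prop}

\begin{proof}
Put $g=(H-E)y$, and suppose first that $E\ge0$. With $h=A_+y$, the equation reads
\[
y'=W_+y+h,\qquad h'=-W_+h-Ey-g .
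\]
So $\mathcal E=|h|^2+E|y|^2$ satisfies $|\mathcal E'|\le2|W_+|\mathcal E+2|g|\mathcal E^{1/2}$. It vanishes for large $x$, and $W_+\in L^1(-1,\infty)$. By Gronwall's lemma, $\mathcal E^{1/2}\lesssim\|g\|_1$ for $x\ge-1$. Together with the same argument for $A_-$, this gives $|Ay|+E^{1/2}|y|\lesssim\|g\|_1$ on $\R$. Lemma \ref{recover} and \eqref{W} then yield
\begin{equation}\label{res1}
\jx^{-1}|y|+|y'|+|E|^{1/2}|y|\lesssim\|g\|_1 .
\end{equation}
If $E<0$, Lemma \ref{maxp} gives $|E|\,\|y\|_1\lesssim\|g\|_1$, and so $\|Hy\|_1\lesssim\|g\|_1$. The case $E=0$ now bounds the first two terms of \eqref{res1}. For the third, $|E|\,\|y\|_\infty^2\le2|E|\,\|y\|_1\|y'\|_\infty\lesssim\|g\|_1^2$.
\end{proof}

The nonlocal operator $B$ in the statement of the theorem is handled by the following lemma.

\begin{lem}\label{lemB}
For $f\in H^4$,
\[
\|Bf\|_\infty\lesssim\|f\|_\infty+[f']_{1/4},\qquad \|xf\|_{H^2}\lesssim\|xBf\|_{H^1}+\|Bf\|_{H^3}.
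\]
\end{lem}

\begin{proof}
We use $B^{-1}=\frac2\pi\int_0^\infty\cR_s\,ds$, where $\cR_s=(H+\js^2)^{-1}$. The corresponding operator $\cR_s^0$ for $V=0$ is convolution with $e^{-\js|x|}/(2\js)$, so
\[
\cR^0_sf''(x)=\frac12\int_0^\infty e^{-\js y}\big(f'(x+y)-f'(x-y)\big)\,dy .
\]
Hence $\|\cR_s^0B^2f\|_\infty\lesssim\js^{-5/4}(\|f\|_\infty+[f']_{1/4})$. By Lemma \ref{maxp} the same bound holds with $\cR_s=(1-\cR_sV)\cR_s^0$ in place of $\cR_s^0$. Integrating in $s$ gives the first estimate.

The norm of $\cR_s$ on $H^k$ is $O(\js^{-2})$, and $[x,\cR_s]=-2\cR_s\partial_x\cR_s$. Thus $[x,B^{-1}]$ is bounded from $H^3$ to $H^2$. The second estimate follows from $xf=B^{-1}(xBf)+[x,B^{-1}]Bf$.
\end{proof}

\section{The nonlinear equations and the bootstrap}\label{secboot}

By time reversal we consider only $t\ge0$. The usual contraction argument gives a unique maximal solution with $\bu\in C([0,T_*);H^4)$, and $T_*=\infty$ unless $\|\bu\|_{H^4}$ blows up. By uniqueness, $u(t)$ and $u_t(t)$ are admissible. The function $xu$ solves the linear equation $(P+V-au-bu^2)(xu)=-2u_x$, with data in $H^2\times H^1$ by Lemma \ref{lemB}. Hence $x\bu\in C([0,T_*);H^1)$.

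The local conservation of energy is
\begin{equation}\label{cons}
\partial_te=\partial_xp,\qquad e=\tfrac12\big(u_t^2+u_x^2+(1+V)u^2\big)-\tfrac a3u^3-\tfrac b4u^4,\qquad p=u_tu_x .
\end{equation}
Since $H\ge0$, we have $\int e\,dx\approx\|\bu\|_2^2$ as long as $\|\bu\|_2$ is small. By continuity, for small $\e_0$,
\begin{equation}\label{small}
\|u(t)\|_\infty+\|\bu(t)\|_2\lesssim\e,\qquad |au|+|b|u^2\le\tfrac12\qquad\text{on }[0,T_*).
\end{equation}

\subsection{The equation for the boosted solution}
Define
\begin{equation}\label{defz}
z_\pm=tA_\pm u+xu_t=Zu-tW_\pm u,\qquad z_0=\chi_+z_++\chi_-z_-=Zu-tW_0u .
\end{equation}

\begin{lem}\label{lemz}
We have $(P+U_\pm)z_\pm=au(z_\pm+z_0)+F_\pm$, where
\[
F_\pm=-2(xW_\pm)'u_t+bu^2(z_\pm+2z_0)+t(a'+aW_0)u^2+t(b'+2bW_0)u^3 .
\]
\end{lem}

\begin{proof}
By \eqref{darboux} and $U_\pm=V-2W_\pm'$,
\begin{align*}
(P+U_\pm)(tA_\pm u)&=tA_\pm\cN+2u_{tx}-2W_\pm u_t,\\
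(P+U_\pm)(xu_t)&=x\partial_t\cN-2u_{tx}-2xW_\pm'u_t .
\end{align*}
The sum of the right sides is $Z\cN-tW_\pm\cN-2(xW_\pm)'u_t$. Next,
\[
Z\cN=(2au+3bu^2)Zu+t(a'u^2+b'u^3),\qquad tW_\pm\cN=(au+bu^2)(Zu-z_\pm).
\]
It remains to substitute $Zu=z_0+tW_0u$.
\end{proof}

\subsection{Normal form transformation}
We write Shatah's normal form in terms of one bilinear operator,
\[
G(f,g)(x)=\int_{\R^2}K(y)f(x-y_1)g(x-y_2)\,dy,
\]
where $K$ is defined by
\[
\int_{\R^2}K(y)e^{-i(\xi y_1+\eta y_2)}\,dy=\frac1{D(\xi,\eta)},\qquad D(\xi,\eta)=3+4(\xi^2+\xi\eta+\eta^2).
\]
The operator $G$ is symmetric, and $\partial_xG$ has the same form, with kernel $(\partial_1+\partial_2)K$. After a linear change of variables, $K$ is a multiple of the kernel in (F3). Thus
\begin{equation}\label{K}
\langle y\rangle^2\big(|K|+|\nabla K|\big)\in L^1(\R^2).
\end{equation}
For functions $f,g$ of $(t,x)$, put
\begin{equation}\label{defn}
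\begin{aligned}
n_0&=G(f,g)+2G(f_x,g_x)+2G(f_t,g_t),\\
n_1&=-G(f_t,g)-G(f,g_t)+2\partial_x\big[G(f_t,g_x)+G(f_x,g_t)\big],\\
r_0&=2G(Pf,g_t)+2G(f_t,Pg),\\
r_1&=-G(Pf,g)-G(f,Pg)+2\partial_x\big[G(Pf,g_x)+G(f_x,Pg)\big].
\end{aligned}
\end{equation}
We will take $f=u$ and $g\in\{u,z_+,z_-\}$. The identities below then hold in the sense of distributions.

\begin{lem}\label{NF}
Suppose that $(P+U(x))w=\sum c(x)fg+F$, with a finite sum over triples $(c,f,g)$. Then $w_0=w-\sum cn_0$ and $w_1=w_t-\sum cn_1$ satisfy
\begin{equation}\label{sys}
\begin{aligned}
\partial_tw_0-w_1&=-\sum cr_0,\\
\partial_tw_1+(1-\partial_x^2+U)w_0&=F+\sum\big[2c'\partial_xn_0+(c''-cU)n_0-cr_1\big].
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By the Leibniz rule it suffices to show that
\begin{equation}\label{flat}
\partial_tn_0=n_1+r_0,\qquad\partial_tn_1+(1-\partial_x^2)n_0=fg+r_1 .
\end{equation}
Let $\xi,\eta$ be the frequencies of $f,g$, and let $\zeta=\xi+\eta$. Apart from the factor $1/D$, the symbols of $n_0$ are $1-2\xi\eta$ on $(f,g)$ and $2$ on $(f_t,g_t)$. Those of $n_1$ are $-(1+2\eta\zeta)$ on $(f_t,g)$ and $-(1+2\xi\zeta)$ on $(f,g_t)$. Differentiate in $t$ and substitute $f_{tt}=Pf-(1-\partial_x^2)f$, and likewise for $g$. The terms containing $P$ are $r_0$ and $r_1$. The other terms match because
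\begin{gather*}
1-2\xi\eta-2\langle\eta\rangle^2=-(1+2\eta\zeta),\qquad 1-2\xi\eta-2\langle\xi\rangle^2=-(1+2\xi\zeta),\\
(1+2\eta\zeta)+(1+2\xi\zeta)=2\langle\zeta\rangle^2,\\
\langle\xi\rangle^2(1+2\eta\zeta)+\langle\eta\rangle^2(1+2\xi\zeta)+\langle\zeta\rangle^2(1-2\xi\eta)=D(\xi,\eta).
\end{gather*}
This proves \eqref{flat}.
\end{proof}

\subsection{Bootstrap and first a priori bounds}
The norms to be propagated are
\[
X(t)=\|\bu(t)\|_{H^4},\qquad Y(t)=\|\bz_+(t)\|_2+\|\bz_-(t)\|_2 .
\]
Given a constant $C_0\ge1$, we set
\[
\e_1=C_0\e,\qquad\alpha=\tfrac1{200},\qquad M=M(t)=\e_1\jt^\alpha .
\]

\begin{prop}\label{boot}
For every sufficiently large $C_0$ there is $\e_0>0$ such that the following holds for $0<\e<\e_0$ and $T<T_*$. If
\begin{equation}\label{BA}
X+Y\le M\quad\text{on }[0,T],
\end{equation}
then $X+Y\le M/2$ on $[0,T]$. Moreover, \eqref{main1} and \eqref{main2} hold on $[0,T]$, with $C$ independent of $T$ and $\e$.
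\end{prop}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{boot}]
At $t=0$ we have
\[
z_\pm=xu_1,\qquad \partial_tz_\pm=A_\pm u_0+x\big(u_0''-(1+V)u_0+au_0^2+bu_0^3\big).
\]
So $X(0)+Y(0)\lesssim\e$ by Lemma \ref{lemB}, and $X(0)+Y(0)\le M(0)/2$ for large $C_0$. As $X+Y$ is continuous, the proposition shows that \eqref{BA} holds for every $T<T_*$. Hence $T_*=\infty$, and the bounds follow.
\end{proof}

From now on we assume \eqref{BA}, with $\e_1$ small. Implicit constants do not depend on $C_0$, $\e$ or $T$.

\begin{lem}\label{apriori}
Let $\Gamma=|\bu|+|Z\bu|+t\jx^{-3}|\bu|$. On $[0,T]$,
\begin{gather}
t\big\|\jx^{-1}(A_\pm u,\ A_\pm u_t,\ \partial_xA_\pm u)\big\|_2\lesssim M,\label{ap1}\\
t(|u|+|u_t|)\lesssim\jx^{3/2}M,\label{ap2}\\
\|\Gamma\|_2\lesssim M.\label{ap3}
\end{gather}
\end{lem}

\begin{proof}
The bound \eqref{ap1} follows from the identity $tA_\pm u=z_\pm-xu_t$ and its first derivatives, since $\|u_{tt}\|_2\lesssim X$ by the equation. Apply Lemma \ref{recover} with $R=\jx$ to $u$ and $u_t$, and use the Cauchy--Schwarz inequality. This gives \eqref{ap2}. Since $u_x=A_+u+W_+u$, these two bounds imply $t\|\jx^{-3}\bu\|_2\lesssim M$. As $W_0\in\cS$, the function $Zu=z_0+tW_0u$ and its first derivatives are therefore $O(M)$ in $L^2$. Finally, $Zu_t=\partial_tZu-u_x$ and $Zu_x=\partial_xZu-u_t$.
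\end{proof}

\section{Pointwise decay}\label{secdecay}

In this section we prove the sharp decay estimate.

\begin{prop}\label{decay}
On $[0,T]$ we have $\|\bu(t)\|_\infty+\|Bu(t)\|_\infty\lesssim\e_1\jt^{-1/2}$.
\end{prop}

For $t\le1$ this is Sobolev's embedding, so let $1\le t\le T$.

\subsection{Near and outside the light cone}
We have $tZu_x-xZu_t=t^2u_{xx}-x^2u_{tt}$. Eliminating $u_{tt}$ by \eqref{KG}, and using that $x^2V$ is bounded, we get
\begin{equation}\label{ell}
\big|(t^2-x^2)u_{xx}+x^2(u-\cN)\big|\lesssim(t+|x|)\Gamma .
\end{equation}

\begin{lem}\label{cone}
Let $t^{-2/5}\le d\le1$ and $\Omega_d=\{x:|x|\ge(1-d)t\}$. Then
\[
\|\bu\|_{L^2(\Omega_d)}\lesssim d^2M,\qquad\|\bu\|_{H^1(\Omega_d)}\lesssim d^{3/2}M .
\]
\end{lem}

\begin{proof}
By \eqref{BA} we may assume $d\le1/2$. With $\kappa=1-t^2/x^2$, \eqref{ell} gives
\begin{equation}\label{ell2}
u-\cN-\kappa u_{xx}=O(\Gamma/t)\qquad\text{on }\Omega_d .
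\end{equation}
On $\{|x|\ge t\}$ we have $\kappa\ge0$ and $|\kappa'|\le2/t$, and $\kappa$ vanishes on the boundary. Multiply \eqref{ell2} by $u$ and integrate by parts over this set. Since $|\cN|\le|u|/2$ and $|u_x|\le\Gamma$,
\[
\int_{|x|\ge t}\big(\tfrac12u^2+\kappa u_x^2\big)\,dx\lesssim\frac1t\int_{|x|\ge t}|u|\,\Gamma\,dx .
\]
Thus $\|u\|_{L^2(|x|\ge t)}\lesssim M/t$. On the rest of $\Omega_d$ we have $|\kappa|\lesssim d$, so $|u|\lesssim d|u_{xx}|+\Gamma/t$. By (F1), the number $\mu=\|u\|_{L^2(\Omega_d)}/M$ therefore satisfies
\[
\mu\lesssim d\,\mu^{3/5}+t^{-1}.
\]
Since $t^{-1}\le d^{5/2}$, this forces $\mu\lesssim d^{5/2}$. Using (F1) again, $\|u\|_{H^1(\Omega_d)}\lesssim d^2M$ and $\|u\|_{H^2(\Omega_d)}\lesssim d^{3/2}M$. The bounds for $u_t$ follow from $xu_t=Zu-tu_x$ and $xu_{tx}=Zu_x-tu_{xx}$.
\end{proof}

From here on $d$ denotes the function $d=1-|x|/t$. We call $\{d\ge t^{-2/5}\}$ the \emph{interior} and $\{d\le t^{-2/5}\}$ the \emph{exterior}. Lemma \ref{cone} already gives enough in the exterior:
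\begin{equation}\label{ext}
\|\bu\|_{H^1(\text{exterior})}\lesssim t^{-3/5}M\lesssim\e_1t^{-1/2}.
\end{equation}

\subsection{Almost sharp decay}
Let $Q=te+xp$. By \eqref{cons},
\begin{align*}
\partial_xQ=Ze+p={}&u_tZu_t+u_xZu_x+\big((1+V)u-\cN\big)Zu\\
&+t\big(\tfrac12V'u^2-\tfrac13a'u^3-\tfrac14b'u^4\big)+u_tu_x .
\end{align*}
Consequently
\begin{equation}\label{dQ}
|\partial_xQ|\lesssim|\bu|\,\Gamma .
\end{equation}
The function $Q(t,\cdot)$ vanishes at $\pm\infty$, because $x\bu\in H^1$. Integrating \eqref{dQ} over $\Omega_d$ and using Lemma \ref{cone} and \eqref{ap3}, we find
\begin{equation}\label{Q1}
|Q|\lesssim d^2M^2\qquad\text{in the interior.}
\end{equation}
On the other hand, \eqref{small} implies
\[
Q\ge\tfrac12(t-|x|)(u_t^2+u_x^2)+\tfrac14tu^2+\tfrac12tVu^2 .
\]
By \eqref{ap2}, in the interior $t|V|u^2\lesssim M^2/t\lesssim\e_1^2t^{-4/5}\le\e_1^2d^2$. Hence
\begin{equation}\label{Q2}
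tu^2+td\,(u_t^2+u_x^2)\lesssim|Q|+\e_1^2d^2\qquad\text{in the interior.}
\end{equation}
Combining \eqref{ext}, \eqref{Q1} and \eqref{Q2}, we obtain
\begin{equation}\label{almost}
\|\bu(t)\|_\infty\lesssim Mt^{-1/2}.
\end{equation}
Now put $q(t,\nu)=Q(t,\nu t)$. By \eqref{dQ}, \eqref{almost} and the Cauchy--Schwarz inequality,
\begin{equation}\label{holder}
|q(t,\nu)-q(t,\nu')|\lesssim \|\bu\|_\infty\|\Gamma\|_2\,\big(t|\nu-\nu'|\big)^{1/2}\lesssim M^2|\nu-\nu'|^{1/2}.
\end{equation}

\subsection{The flux of energy across rays}
The next lemma removes the loss $t^\alpha$ in \eqref{almost}.

\begin{lem}\label{flux}
For $1\le s\le t\le T$ and $|\nu_0|\le1$, we have $|q(t,\nu_0)-q(s,\nu_0)|\lesssim\e_1^2s^{-1/20}$.
\end{lem}

\begin{proof}
Write $\nu=x/t$ and $j=p+\nu e$. By the equation, $(1+V)u^2=u(u_{xx}-u_{tt}+\cN)$, so
\[
2e=u_t^2-uu_{tt}+\partial_x(uu_x)+\tfrac a3u^3+\tfrac b2u^4 .
\]
Also $2p=u_tu_x-uu_{tx}+\partial_x(uu_t)$. Therefore
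\[
2j=\partial_x(uu_t)+\nu\,\partial_x(uu_x)+\frac1t\big(u_tZu-uZu_t\big)+\nu\big(\tfrac a3u^3+\tfrac b2u^4\big).
\]
Let $\psi$ be smooth and supported in $[-2,2]$. Integrate the first two terms by parts, and use \eqref{small}, \eqref{ap3} and \eqref{almost}. This gives
\begin{equation}\label{j}
\Big|\int j\,\psi(x/t)\,dx\Big|\lesssim\|\psi\|_{C^1}\Big(\frac1t\|\bu\|_2\|\Gamma\|_2+\|u\|_\infty\|u\|_2^2\Big)\lesssim M^2t^{-1/2}\|\psi\|_{C^1}.
\end{equation}
Set $\psi_1=(1-\nu^2)\psi$ and $\psi_2=\nu\psi$. From $Q/t=(1-\nu^2)e+\nu j$ and \eqref{cons},
\begin{gather*}
\int q(t,\nu)\psi(\nu)\,d\nu=\int e\,\psi_1(x/t)\,dx+\int j\,\psi_2(x/t)\,dx,\\
\frac{d}{dt}\int e\,\psi_1(x/t)\,dx=-\frac1t\int j\,\psi_1'(x/t)\,dx .
\end{gather*}
Suppose that $t\le2s$. Applying \eqref{j} to $\psi_2$ and $\psi_1'$, we get
\[
\Big|\int\big(q(t,\nu)-q(s,\nu)\big)\psi(\nu)\,d\nu\Big|\lesssim\e_1^2s^{2\alpha-1/2}\|\psi\|_{C^2}.
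\]
For $0<h\le1$, choose $\psi\ge0$ of integral one, supported in $[\nu_0-h,\nu_0+h]$, with $\|\psi\|_{C^2}\lesssim h^{-3}$. Then by \eqref{holder},
\[
|q(t,\nu_0)-q(s,\nu_0)|\lesssim\e_1^2s^{2\alpha}\big(h^{1/2}+h^{-3}s^{-1/2}\big).
\]
For $h=s^{-1/7}$ the right side is $2\e_1^2s^{2\alpha-1/14}\le2\e_1^2s^{-1/20}$. The general case follows by summing over dyadic intervals.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Let $(t,x)$ be an interior point, and set $\nu=x/t$ and $s=\min(t,d^{-30})$. Then $(s,\nu s)$ is also an interior point, with the same value of $d$. By \eqref{Q1},
\[
|q(s,\nu)|\lesssim\e_1^2d^2s^{2\alpha}\le\e_1^2d^{2-3/10}.
\]
If $s<t$, then $s^{-1/20}=d^{3/2}$. So Lemma \ref{flux} shows that in all cases $|Q(t,x)|\lesssim\e_1^2d^{3/2}$. By \eqref{Q2},
\begin{equation}\label{sharp}
|u|\lesssim\e_1t^{-1/2}d^{3/4},\qquad|u_t|+|u_x|\lesssim\e_1t^{-1/2}d^{1/4}\qquad\text{in the interior.}
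\end{equation}
Together with \eqref{ext}, this proves the bound for $\|\bu\|_\infty$.

By Lemma \ref{lemB}, the bound for $Bu$ follows from $[u_x]_{1/4}\lesssim\e_1t^{-1/2}$. In view of \eqref{ext} and the bound on $\|u_x\|_\infty$, it suffices to prove this on an interval $I$ of length at most one contained in the interior. On $I$ the function $d$ varies by at most $1/t$, hence by at most a factor of two. We use \eqref{ell}, together with $t^2-x^2\ge t^2d$, \eqref{sharp} and $d^{3/4}\ge t^{-3/10}$, to obtain
\[
\|u_{xx}\|_{L^2(I)}\lesssim d^{-1}\big(\e_1t^{-1/2}d^{3/4}+M/t\big)\lesssim\e_1t^{-1/2}d^{-1/4}.
\]
Thus, for $x,x'\in I$,
\[
|u_x(t,x)-u_x(t,x')|^2\le2\|u_x\|_{L^\infty(I)}\|u_{xx}\|_{L^2(I)}|x-x'|^{1/2}\lesssim\e_1^2t^{-1}|x-x'|^{1/2},
\]
as required.
\end{proof}

\section{Integrable local decay}\label{secloc}

All the localized terms in the energy estimates will be bounded in terms of
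\[
m(t)=\|\jx^{-2}\bu(t)\|_2,\qquad\ell(t)=m(t)+\|\jx^{-2}\bu(t)\|_\infty .
\]

\begin{prop}\label{loc}
For $1\le S\le T$ we have $\int_S^T\ell\,dt\lesssim\e_1S^{-1/40}$. Consequently
\begin{equation}\label{loc1}
\int_0^T\ell\,dt\lesssim\e_1,\qquad\int_0^Tm\,dt\lesssim C_0^{-1/80}\e_1 .
\end{equation}
\end{prop}

\begin{proof}
By dyadic summation, it is enough to prove the first claim with the integral taken over $J=[S,\min(2S,T)]$. We will cut off the solution at the scales
\[
R=S^{3/8}\ \text{ in space},\qquad L=S^{7/8}\ \text{ in time}.
\]

\smallskip\noindent
\emph{Bounds at a fixed time $t\in J$.} By \eqref{defz} and Proposition \ref{decay},
\[
\|A_\pm u\|_{L^2(|x|\le2R)}\lesssim S^{-1}\big(M+R^{3/2}\e_1S^{-1/2}\big)\lesssim\e_1S^{-15/16}.
\]
Lemma \ref{recover}, followed by $u_x=A_+u+W_+u$ and \eqref{W}, then gives
\begin{equation}\label{box}
\|u\|_{L^\infty(|x|\le2R)}\lesssim\e_1S^{-3/4},\qquad\|u_x\|_{L^2(R\le|x|\le2R)}\lesssim\e_1S^{-15/16}.
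\end{equation}
We also have
\begin{align}
\|\jx^{-2}\bu\|_{L^2(|x|\ge R)}&\lesssim R^{-3/2}\e_1S^{-1/2}=\e_1S^{-17/16},\label{far}\\
\|\jx^{-2}\bu\|_{L^2(|x|\le R)}&\lesssim(\log2R)^{1/2}M/S\lesssim\e_1S^{-15/16}.\label{near}
\end{align}
Here \eqref{far} comes from Proposition \ref{decay}, and \eqref{near} from \eqref{ap1} and \eqref{ap2}.

\smallskip\noindent
\emph{The truncated solution.} Let $\theta(t)$ be a smooth cutoff supported in $J$ and equal to $1$ at the points of $J$ at distance more than $L$ from both endpoints, with $|\theta^{(k)}|\lesssim L^{-k}$ for $k\le2$. If $|J|\le2L$, take $\theta=0$. Write $\chi_R=\chi(x/R)$. The function $v=\theta\chi_Ru$ is admissible, and $(P+V)v=g_1+g_2$ with
\[
g_1=\theta\big(\chi_R\cN-2\chi_R'u_x-\chi_R''u\big),\qquad g_2=\chi_R\big(2\theta'u_t+\theta''u\big).
\]
By \eqref{box},
\[
R^{1/2}\|g_1(t)\|_2\lesssim\e_1\big(RS^{-3/2}+R^{-1/2}S^{-15/16}+R^{-1}S^{-3/4}\big)=3\e_1S^{-9/8}.
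\]
The function $g_2$ is $O(\e_1L^{-1}S^{-1/2})$ and is supported in a set of area $O(RL)$. Therefore
\[
R^{1/2}\|g_1+g_2\|_{L^2_{t,x}}\lesssim\e_1\big(S^{-5/8}+RL^{-1/2}S^{-1/2}\big)\lesssim\e_1S^{-9/16}.
\]
The Fourier transform in $t$, with dual variable $\tau$, turns $P+V$ into $H-E$ with $E=\tau^2-1$. Note that $|\tau|\le1+|E|^{1/2}$ and $\jx^{-1}\in L^2$. So Proposition \ref{res} and Plancherel's theorem yield
\begin{equation}\label{v}
\|\jx^{-2}\mathbf v\|_{L^2_{t,x}}\lesssim\|\widehat g_1+\widehat g_2\|_{L^2_\tau L^1_x}\lesssim R^{1/2}\|g_1+g_2\|_{L^2_{t,x}}\lesssim\e_1S^{-9/16}.
\end{equation}

\smallskip\noindent
\emph{Conclusion.} For $|x|\ge R$ we use \eqref{far}. For $|x|\le R$ we use \eqref{near} at times within distance $L$ of an endpoint of $J$. In the remaining region $\bu=\mathbf v$, and we use \eqref{v}. Altogether,
\[
\int_Jm\,dt\lesssim\e_1\big(S\cdot S^{-17/16}+LS^{-15/16}+S^{1/2}S^{-9/16}\big)=3\e_1S^{-1/16}.
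\]
Since $u_{tx}=A_+u_t+W_+u_t$ and $u_{xx}=\partial_xA_+u+(W_+u)_x$, the bound \eqref{ap1} gives $\|\partial_x(\jx^{-2}\bu)\|_2\lesssim m+M/t$. The inequality $\|f\|_\infty^2\le2\|f\|_2\|f'\|_2$ then shows that $\ell\lesssim m+(mM/t)^{1/2}$. By Cauchy--Schwarz,
\[
\int_J\ell\,dt\lesssim\e_1S^{-1/32+\alpha/2}\le\e_1S^{-1/40}.
\]

The first bound in \eqref{loc1} follows, because $\ell\lesssim\e_1$ for $t\le1$. For the second, recall that $m\lesssim\e$ by \eqref{small}. Thus $\int_0^Tm\,dt\lesssim S\e+\e_1S^{-1/40}$ for every $S\ge1$, and we take $S=C_0^{1/2}$.
\end{proof}

\section{The energy estimates}\label{secen}

\subsection{Bounds for the normal form}
Let $\cG$ stand for either $G$ or $\partial_xG$, and write $\|f\|_*=\|\jx^{-2}f\|_\infty$.

\begin{lem}\label{bil}
If $|\rho(x)|\lesssim\jx^{-2}$, then
\begin{equation}\label{bil0}
\|\cG(f,g)\|_2\lesssim\|f\|_\infty\|g\|_2,\qquad\|\rho\,\cG(f,g)\|_2+\|\cG(f,\rho g)\|_2\lesssim\|f\|_*\|g\|_2 .
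\end{equation}
If $\rho\in\cS$, then, with constants depending on $\rho$,
\begin{equation}\label{bil4}
\begin{aligned}
\|\cG(f,g)\|_{H^4}&\lesssim\|f\|_\infty\|g\|_{H^4}+\|f\|_{H^4}\|g\|_\infty,\\
\|\rho\,\cG(f,g)\|_{H^4}+\|\cG(f,\rho g)\|_{H^4}&\lesssim\|f\|_*\|g\|_{H^4}+\|f\|_{H^4}\|g\|_* .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{K} and Minkowski's inequality, we may replace $\cG(f,g)$ by the product $f(\cdot-y_1)g(\cdot-y_2)$, provided that the constants grow at most like $\langle y\rangle^2$. The bounds without $\rho$ are then H\"older's inequality and (F2). In the other bounds there is an extra factor $\rho(\cdot-y_0)$ with $y_0\in\{0,y_2\}$. We use
\[
\langle x-y_0\rangle^{-2}\lesssim\langle y\rangle^2\langle x-y_i\rangle^{-2},\qquad i=1,2,
\]
which gives \eqref{bil0} at once. On $I_n=[n,n+1]$ the $C^4$ norm of $\rho(\cdot-y_0)$ is $O(\langle n-y_0\rangle^{-2})$. So (F2) bounds the $H^4(I_n)$ norm of the triple product by a multiple of
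\[
\langle y\rangle^2\big(\|f\|_*\|g\|_{H^4(I_n-y_2)}+\|f\|_{H^4(I_n-y_1)}\|g\|_*\big).
\]
Square and sum over $n\in\mathbb Z$.
\end{proof}

We apply Lemma \ref{NF} twice: with $U=V$ and regularity $k=4$, and with $U=U_\pm$ and $k=0$. In both cases $-\partial_x^2+U\ge0$, so the homogeneous flow of \eqref{sys} is uniformly bounded on $H^{k+1}\times H^k$. The coefficients $c$ will be among $a$ and $a\chi_\pm$, so that $c'\in\cS$.

By \eqref{defn}, the functions $n_0$, $\partial_xn_0$, $n_1$ are linear combinations of terms $\cG(\mathbf f,\mathbf g)$, where a bold letter stands for any of its components. Likewise $r_0$, $\partial_xr_0$, $r_1$ are combinations of $\cG(Pf,\mathbf g)$ and $\cG(\mathbf f,Pg)$. Thus the $H^{k+1}\times H^k$ norm of the right side of \eqref{sys} is bounded by the $H^k$ norms of
\begin{equation}\label{list}
F,\qquad\cG(Pf,\mathbf g),\qquad\cG(\mathbf f,Pg),\qquad\rho\,\cG(\mathbf f,\mathbf g)\quad\text{with }\rho\in\{c',c'',cU\}.
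\end{equation}
Finally, put
\[
\beta(t)=\e_1^2\jt^{-1}+\ell(t).
\]
By Proposition \ref{decay}, $\|\bu\|_\infty^2+\|\bu\|_*\lesssim\beta$.

\subsection{The Sobolev norm}
Take $w=f=g=u$, $c=a$, $U=V$ and $F=bu^3$. By \eqref{bil4},
\[
\|(an_0,an_1)\|_{H^5\times H^4}\lesssim\|\bu\|_\infty X\lesssim\e_1X,
\]
so $\|(w_0,w_1)\|_{H^5\times H^4}\approx X$. We have $Pu=\cN-Vu$, with $\|\cN\|_\infty\lesssim\|u\|_\infty^2$ and $\|\cN\|_{H^4}\lesssim\|u\|_\infty X$. Hence (F2) and \eqref{bil4} bound the terms in \eqref{list} as follows:
\[
\|bu^3\|_{H^4}+\|\cG(\bu,\cN)\|_{H^4}\lesssim\|\bu\|_\infty^2X,\qquad
\|\cG(\bu,Vu)\|_{H^4}+\|\rho\,\cG(\bu,\bu)\|_{H^4}\lesssim\|\bu\|_*X .
\]
Duhamel's formula gives $X(t)\lesssim\e+\int_0^t\beta X\,ds$. By Gronwall's lemma and \eqref{loc1},
\begin{equation}\label{X}
X(t)\lesssim\e\jt^{C_1\e_1^2},
\end{equation}
where $C_1$ depends only on $V,a,b$.

\subsection{The weighted norm}
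Take $w=z_\pm$, $U=U_\pm$ and $F=F_\pm$, as in Lemma \ref{lemz}. The triples $(c,f,g)$ are $(a,u,z_\pm)$, $(a\chi_+,u,z_+)$ and $(a\chi_-,u,z_-)$. By \eqref{bil0}, the corrections $(cn_0,cn_1)$ are $O(\e_1M)$ in $H^1\times L^2$.

The coefficients $a'+aW_0$ and $b'+2bW_0$ are Schwartz functions. So \eqref{W} and \eqref{ap3} give
\[
\|F_\pm\|_2\lesssim m+\|u\|_\infty^2Y+\|u\|_*\|t\jx^{-3}u\|_2\lesssim m+\beta M .
\]
We bound the other terms in \eqref{list} by \eqref{bil0}. Since $\|Pu\|_\infty=\|\cN-Vu\|_\infty\lesssim\beta$,
\[
\|\cG(Pu,\bz_\pm)\|_2+\|\rho\,\cG(\bu,\bz_\pm)\|_2\lesssim\beta M .
\]
Since $Pz_\pm=-U_\pm z_\pm+au(z_\pm+z_0)+F_\pm$,
\[
\|\cG(\bu,Pz_\pm)\|_2\lesssim\|\bu\|_*Y+\|\bu\|_\infty^2Y+\|\bu\|_\infty\|F_\pm\|_2\lesssim m+\beta M .
\]
Duhamel's formula and \eqref{loc1} now yield
\begin{equation}\label{Y}
Y(t)\lesssim\e+\e_1M(t)+\int_0^t(m+\beta M)\,ds\lesssim\big(C_0^{-1/80}+\e_1\big)M(t).
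\end{equation}

\subsection{Proof of Proposition \ref{boot}}
If $C_1\e_1^2\le\alpha$, then \eqref{X} and \eqref{Y} give
\[
X+Y\lesssim\big(C_0^{-1/80}+\e_1\big)M\qquad\text{on }[0,T].
\]
The implicit constant is independent of $C_0$. Choosing first $C_0$ large and then $\e_0$ small, we obtain $X+Y\le M/2$. Since $\e_1=C_0\e$, Proposition \ref{decay} gives \eqref{main1}, and \eqref{X} gives \eqref{main2}. This proves Proposition \ref{boot}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{CDKP} G. Chen, G. Y. Diebou, A. Kairzhan and F. Pusateri, \emph{Global dynamics for the 1d quartic Klein--Gordon equation with an internal mode}, arXiv:2610.06456.

\bibitem{CGV} S. Cuccagna, V. Georgiev and N. Visciglia, \emph{Decay and scattering of small solutions of pure power NLS in $\R$ with $p>3$ and with a potential}, Comm. Pure Appl. Math. 67 (2014).

\bibitem{De} J.-M. Delort, \emph{Existence globale et comportement asymptotique pour l'\'equation de Klein--Gordon quasi lin\'eaire \`a donn\'ees petites en dimension 1}, Ann. Sci. \'Ecole Norm. Sup. (4) 34 (2001), 1--61.

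\bibitem{DK} R. Donninger and J. Krieger, \emph{A vector field method on the distorted Fourier side and decay for wave equations with potentials}, arXiv:1307.2392.

\bibitem{Ge} P. Germain, \emph{A review on asymptotic stability of solitary waves in nonlinear dispersive problems in dimension one}, arXiv:2410.04508.

\bibitem{GP} P. Germain and F. Pusateri, \emph{Quadratic Klein--Gordon equations with a potential in one dimension}, Forum Math. Pi 10 (2022); arXiv:2006.15688.

\bibitem{GPZ} P. Germain, F. Pusateri and K. Z. Zhang, \emph{On 1d quadratic Klein--Gordon equations with a potential and symmetries}, Arch. Ration. Mech. Anal. 247 (2023), no. 2; arXiv:2202.13273.

\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Quadratic nonlinear Klein--Gordon equation in one dimension}, J. Math. Phys. 53 (2012).

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Testing by wave packets and modified scattering in nonlinear dispersive pde's}, arXiv:2204.13285.

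\bibitem{Kl} S. Klainerman, \emph{Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions}, Comm. Pure Appl. Math. 38 (1985), 631--641.

\bibitem{KMMV} M. Kowalczyk, Y. Martel, C. Mu\~noz and H. Van Den Bosch, \emph{A sufficient condition for asymptotic stability of kinks in general $(1+1)$-scalar field models}, arXiv:2008.01276.

\bibitem{LLSS} H. Lindblad, J. L\"uhrmann, W. Schlag and A. Soffer, \emph{On modified scattering for 1D quadratic Klein--Gordon equations with non-generic potentials}, arXiv:2012.15191.

\bibitem{LLS1} H. Lindblad, J. L\"uhrmann and A. Soffer, \emph{Decay and asymptotics for the 1D Klein--Gordon equation with variable coefficient cubic nonlinearities}, arXiv:1907.09922.

\bibitem{LLS2} H. Lindblad, J. L\"uhrmann and A. Soffer, \emph{Asymptotics for 1D Klein--Gordon equations with variable coefficient quadratic nonlinearities}, arXiv:2006.00938.

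\bibitem{LSo} H. Lindblad and A. Soffer, \emph{A remark on asymptotic completeness for the critical nonlinear Klein--Gordon equation}, Lett. Math. Phys. 73 (2005), 249--258.

\bibitem{LSc} J. L\"uhrmann and W. Schlag, \emph{Asymptotic stability of the sine-Gordon kink under odd perturbations}, arXiv:2106.09605.

\bibitem{MTT} J. Metcalfe, D. Tataru and M. Tohaneanu, \emph{Price's law on nonstationary space-times}, Adv. Math. 230 (2012).

\bibitem{OTT} T. Ozawa, K. Tsutaya and Y. Tsutsumi, \emph{Global existence and asymptotic behavior of solutions for the Klein--Gordon equations with quadratic nonlinearity in two space dimensions}, Math. Z. 222 (1996), 341--362.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{Ste} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

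\bibitem{St} G. Stewart, \emph{Asymptotics for the cubic 1D NLS with a slowly decaying potential}, arXiv:2408.03391.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations}, vols. I and III, Springer, 1996.

\end{thebibliography}

\end{document}
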